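\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Af}{\mathbb A}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\Emb}{\mathrm{Emb}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Dynamic approximation of first-order optimization problems\\ in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cc$ be a graph class of bounded expansion and let $\phi(X)$ be a first-order sentence about a vertex set $X$. A vertex-weighted graph undergoes edge insertions, edge deletions and weight changes while staying in $\Cc$. We give deterministic data structures that maintain a constant-factor approximation of
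\begin{itemize}
\item a minimum-weight set satisfying $\phi$, whenever $X$ occurs only positively in $\phi$; and
\item a maximum-weight set satisfying $\phi$, whenever $\phi$ is preserved under taking subsets of $X$.
\end{itemize}
The amortized update times are $(\log\log n)^{\Oh(1)}$ and $\log^{2+o(1)}n$, respectively. The first result is new already for static graphs, where it gives a linear-time algorithm and the minimization counterpart of Dvo\v{r}\'ak's approximation meta-theorem. Its special case of distance-$r$ domination answers a question of Bosek, Nadara, Pilipczuk, and Zych-Pawlewicz.

We also show that a vertex ordering with bounded weak $r$-coloring number, and query access to a low treedepth coloring, can be maintained with amortized update time $(\log\log n)^{\Oh(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph class has \emph{bounded expansion} if, for every $r$, contracting disjoint connected subgraphs of radius at most $r$ in subgraphs of its members produces only graphs of bounded average degree. Examples include planar graphs, graphs of bounded degree, and all classes excluding a topological minor; see~\cite{sparsity}. The main algorithmic fact about these classes is due to Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT}: every property expressible in first-order logic $\FO$ can be decided in linear time.

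Logic also describes optimization problems. Let $\phi(X)$ be an $\FO$ sentence that may use an additional unary predicate $X$. Call a vertex set a \emph{solution} if it satisfies $\phi$. For vertex-weighted graphs we consider two families of problems.
\begin{itemize}
\item \textsc{Min-}$\phi$: find a solution of minimum weight. Here $\phi$ is \emph{positive}, that is, every occurrence of $X$ is under an even number of negations. Examples are distance-$r$ dominating sets, identifying codes, and sets hitting all induced copies of a fixed graph. Passing to the incidence graph adds problems about edges, such as finding a cheapest subgraph in which the ends of every original edge are at most $r$ hops apart.
\item \textsc{Max-}$\phi$: find a solution of maximum weight. Here every subset of a solution is assumed to be a solution. Examples are distance-$r$ independent sets and induced matchings.
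\end{itemize}
Dawar, Grohe, Kreutzer, and Schweikardt~\cite{DGKS} gave approximation schemes on minor-free classes for the problems defined by positive and by negative sentences. Dvo\v{r}\'ak~\cite{Dvorak22} proved that \textsc{Max-}$\phi$ has a constant-factor approximation on every class of bounded expansion. His method does not apply to minimization, which was left open. There, constant factors were known for particular problems, such as distance-$r$ domination~\cite{Dvorak13}.

Much less is known when the graph changes. Dvo\v{r}\'ak and T\r{u}ma~\cite{DT} maintain subgraph counts on classes of bounded expansion in polylogarithmic amortized time. Bosek, Nadara, Pilipczuk, and Zych-Pawlewicz~\cite{BNPZ} do the same, using randomization, for the existence of distance-$r$ dominating and independent sets of a fixed size. For solutions of unbounded size they maintain a constant-factor approximation of distance-$1$ domination; see Bukov and Solomon~\cite{BS} for a better ratio and for weights. Whether this is possible for $r>1$ is one of the open questions of~\cite{BNPZ}. Dynamic approximation schemes for some specific problems are known on apex-minor-free classes~\cite{KNPS}.

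\paragraph*{Our contribution.}
We show that all the problems \textsc{Min-}$\phi$ and \textsc{Max-}$\phi$ can be approximated dynamically on all classes of bounded expansion.

The running times depend on the amortized number $\lambda=\lambda(n)$ of edge flips that suffice to keep a sparse dynamic graph oriented with bounded outdegree (see Section~\ref{sec:computation}). The classic bound of Brodal and Fagerberg~\cite{BF} allows $\lambda=\log n$. It was recently improved~\cite{HW,loglog,logstar}, and by~\cite{loglog} one may take
\[\lambda=\log\log n.\]
Weights are positive integers bounded by a fixed polynomial in the number $n$ of vertices. An update inserts an edge, deletes an edge, or changes a weight. We say that a data structure \emph{maintains a solution} if after every update it reports whether a solution exists, and if so, fixes a solution $X$ and supports the following queries:
\begin{itemize}
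\item estimate the weight of $X$ within a constant factor, in time $\Oh(1)$;
\item decide whether a given vertex belongs to $X$, in time $\Oh(1)$;
\item list $X$, in time $\Oh(1+|X|)$.
\end{itemize}
In general $X$ cannot be stored explicitly. For the sentence ``if there is an edge, then $X$ contains all vertices'', one update may have to change $X$ entirely.

\begin{theorem}\label{thm:min}
Fix a class $\Cc$ of bounded expansion and a positive sentence $\phi(X)$. There is a constant $c$ and a deterministic data structure that, for a dynamic weighted graph belonging to $\Cc$ at all times, maintains a solution of weight at most $c$ times the minimum. The amortized update time is $\lambda^{\Oh(1)}$, the initialization time is $n\lambda^{\Oh(1)}$, and the space usage is $\Oh(n)$. In a static graph, such a solution can be computed in time $\Oh(n)$.
\end{theorem}

\begin{theorem}\label{thm:max}
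Fix a class $\Cc$ of bounded expansion and a sentence $\phi(X)$ whose solutions in graphs from $\Cc$ are closed under taking subsets. There is a constant $c$ and a deterministic data structure that, for a dynamic weighted graph belonging to $\Cc$ at all times, maintains a solution of weight at least $1/c$ times the maximum. The amortized update time is $\lambda^{\Oh(1)}\log^2n$, the initialization time is $n\lambda^{\Oh(1)}\log^2n$, and the space usage is $\Oh(n\log^3n)$.
\end{theorem}

The hidden constants depend on $\Cc$ and $\phi$. We prove both theorems for arbitrary relational structures. To our knowledge, not even a static polynomial-time algorithm was known in the generality of Theorem~\ref{thm:min}. Unless $\mathsf P=\mathsf{NP}$, the factor $c$ cannot be replaced by $1+\varepsilon$, because vertex cover and independent set are $\mathsf{APX}$-hard on cubic graphs. Nor can bounded expansion be relaxed to bounded degeneracy, because subdividing edges encodes arbitrary instances of set cover and independent set.

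Theorem~\ref{thm:min} answers the question of Bosek et al., also with weights. Without weights, the dominating set can be stored explicitly (Corollary~\ref{cor:dom}). As a by-product, the case where $X$ does not occur in $\phi$ gives dynamic $\FO$ model-checking, asked for in~\cite{DT,BNPZ}.

For Theorem~\ref{thm:max} we need a dynamic version of a basic tool of the area. Given an ordering $\sigma$ of the vertices, let $\WReach_r[v]$ be the set of vertices $u$ such that $u$ is the $\sigma$-smallest vertex of some $u$-$v$ path of length at most $r$. The maximum size of these sets is the \emph{weak $r$-coloring number} of $\sigma$. In~\cite[Section~9]{BNPZ}, dynamic counterparts of weak coloring numbers and of low treedepth colorings were judged to be out of reach. We obtain both from a move-to-front rule.

\begin{theorem}\label{thm:order}
Fix a class $\Cc$ of bounded expansion and $r\ge1$. There is a constant $b$ and a deterministic data structure that, for a dynamic graph belonging to $\Cc$ at all times, maintains a vertex ordering with weak $r$-coloring number at most $b$. In constant time it can compare two vertices, or return for a vertex $v$ a set $U(v)\supseteq\WReach_r[v]$ of size at most $b$. The amortized update time is $\lambda^{\Oh(1)}$, the initialization time is $n\lambda^{\Oh(1)}$, and the space usage is $\Oh(n)$.
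\end{theorem}

Low treedepth colorings follow in Corollary~\ref{cor:ltd}.

\section{Overview}\label{sec:overview}

\subsection{Minimization}

Consider weighted vertex cover, and orient the graph with outdegree at most $d$. A cover contains, for every $v$, either $v$ or all in-neighbors of $v$. Regard the set of in-neighbors as a single \emph{item}, priced at its weight, and buy for every $v$ the cheaper of the two options. The result is a cover. Every vertex occurs in at most $d+1$ options, so we pay at most $d+1$ times the optimum.

In this example a quantifier over unboundedly many vertices was replaced by one item. We show that all quantifiers of a positive formula can be removed in this manner. The resulting formula is stronger than the original one. However, whatever the original formula achieves with a set $X$, the new one achieves with items of total price $\Oh(w(X))$, \emph{simultaneously for all values of the free variables}. This uniformity lets us substitute the new formula under further quantifiers. For a sentence, we end with a choice among constantly many items.

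Variables are eliminated one at a time, starting from a source of an acyclic orientation. The possible values of the eliminated variable are grouped by their out-neighbors. The main difficulty comes from inequalities between variables, which may exclude a few members of a group. We handle them by keeping constantly many members of each group. For an existential quantifier we keep the cheapest ones. For a universal quantifier we keep the most expensive ones, and add the rest of the group to each of them.

Exact quantifier elimination with unary functions comes from the static algorithms of~\cite{DKT,KS}. Processing sources in iterated fraternal augmentations is the method of~\cite{DT}, and keeping a few representatives to avoid a small forbidden set goes back to Monien~\cite{Monien}. What we add is the notion of approximation by items and an elimination procedure that respects it and can be maintained.

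\subsection{Maximization}

As in~\cite{Dvorak22}, we use a coloring to restrict attention to a tree-like set of vertices that carries a constant fraction of the optimum. We obtain such sets from Theorem~\ref{thm:order} and a fixed family of hash functions. For every node of the tree, the sets below its children are far apart once the ancestors are removed. A game argument shows that a first-order sentence cannot count such far-apart sets beyond a threshold. It therefore suffices to try two kinds of choices at every node: one heavy child of a given type, or almost all children of that type. This gives constantly many definable candidates per tree, and we test each of them by quantifier elimination.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structures and sparsity}

The input is a structure $\Af$ over a fixed finite relational signature, with universe $V=\{1,\ldots,n\}$ and weights $w$. We write $w(Z)=\sum_{v\in Z}w(v)$. The \emph{Gaifman graph} of a structure joins two distinct vertices if they occur in a common tuple. The Gaifman graph $G$ of $\Af$ belongs to $\Cc$ at all times. Initially all relations are empty and all weights are $1$. An update adds a tuple, removes a tuple, or changes a weight.

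Auxiliary structures may also have total unary functions and constants. We identify a function with its graph and a constant with a one-element unary relation. \emph{Terms} are built from variables, constants and functions.

A graph $H$ is a \emph{congestion-$c$ depth-$r$ minor} of a graph $F$ if to the vertices of $H$ one can assign connected subgraphs of $F$ of radius at most $r$, called \emph{branch sets}, with two properties. Every vertex of $F$ is in at most $c$ branch sets, and the branch sets of adjacent vertices intersect or are joined by an edge. Apart from bounded degeneracy, we need one fact about bounded expansion.

\begin{theorem}[{\cite[Proposition~4.6]{sparsity}}]\label{thm:congestion}
For fixed $c$ and $r$, the congestion-$c$ depth-$r$ minors of the graphs from a class of bounded expansion form a class of bounded expansion.
\end{theorem}

\subsection{Computation}\label{sec:computation}

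We work in the word RAM model with words of $\Oh(\log n)$ bits.

\paragraph*{Orientations.}
Let $\lambda=\lambda(n)\ge\log\log n$ be any function with the following property. For every $d$ there is $\delta$ such that, for every sequence of $t$ edge updates that starts from the edgeless $n$-vertex graph and keeps it $d$-degenerate, the consecutive graphs have orientations of outdegree at most $\delta$ with $\Oh_d(t\lambda)$ flips in total. This holds for $\lambda=\log n$ by~\cite{BF} and for $\lambda=\log\log n$ by~\cite{loglog}. The next lemma is the algorithm of Brodal and Fagerberg, arranged so that the orientation is acyclic.

\begin{lemma}\label{lem:orient}
An acyclic orientation of outdegree $\Oh_d(1)$ of a dynamic $d$-degenerate graph can be maintained deterministically with amortized update time $\Oh_d(\lambda)$.
\end{lemma}
\begin{proof}
Keep the vertices in a list, and direct every edge towards the endpoint closer to the front. Positions are compared using time stamps, which are renumbered after every $n$ moves. While some vertex has outdegree $k>4\delta$, move it to the front. This flips its $k$ outgoing edges and takes time $\Oh(k)$.

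Consider the number of edges on which our orientation differs from the one in the definition of $\lambda$. Insertions and flips of the latter raise this number by $\Oh_d(t\lambda)$ in total. A move lowers it by at least $k-2\delta>k/2$.
\end{proof}

\paragraph*{Views.}
We say that an object is maintained \emph{efficiently} if this is done deterministically in space $\Oh(n)$, and the initialization together with the first $t$ updates of the input takes time $(n+t)\lambda^{\Oh(1)}$, for every $t$.

\begin{definition}
A \emph{view} is an efficiently maintained expansion of $\Af$ by finitely many relations, unary functions and constants, whose Gaifman graph stays in a fixed class of bounded expansion. After every update, the algorithm reports the tuples that were removed from and added to the view.
\end{definition}

A view may depend on the history of updates. We build views in a constant number of layers, each of which \emph{extends} the whole view constructed before it. If a layer takes time $n\lambda^{\Oh(1)}$ to initialize and amortized time $\lambda^{\Oh(1)}$ per change in the earlier layers, then it is maintained efficiently.

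\begin{lemma}\label{lem:toolkit}
The following hold for every view.
\begin{enumerate}
\item[(a)] We can efficiently maintain an acyclic orientation of its Gaifman graph with outdegree at most $\Delta=\Oh(1)$. We can extend the view by functions $f_0,\ldots,f_\Delta$ such that $f_0(v)=v$, and $\{f_0(v),\ldots,f_\Delta(v)\}$ consists of $v$ and its out-neighbors.
\item[(b)] We can efficiently maintain a dictionary indexed by the subtuples of the tuples of the view, with constant lookup time.
\item[(c)] Let $R$ be an efficiently maintained relation. Suppose that every tuple of $R$ has an entry, its \emph{owner}, that is equal or adjacent to all its entries, and that every vertex owns $\Oh(1)$ tuples. Then adding $R$ yields a view.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), store with every edge the number of tuples that give rise to it, and apply Lemma~\ref{lem:orient}. We process removals before additions, so every intermediate graph is a subgraph of the old or the new Gaifman graph. The functions $f_j$ create no new edges.

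For (b), the entries of a nonempty index form a clique, which has a unique source in the orientation. Store the record at this source. A vertex then stores $\Oh(1)$ records, since their indices consist of this vertex and its out-neighbors. After an update of the orientation, redistribute the records of the vertices whose out-neighborhoods changed. The empty index is stored separately.

For (c), let the branch set of $u$ consist of $u$ and the owners of the tuples containing $u$. This shows that the new Gaifman graph is a congestion-$\Oh(1)$ depth-$1$ minor of the old one, so Theorem~\ref{thm:congestion} applies.
\end{proof}

By (b), a fixed quantifier-free formula over a view can be evaluated on a given tuple in constant time.

\section{Approximate quantifier elimination}\label{sec:qe}

\subsection{Items}

An \emph{item} is an object with a nonempty \emph{bundle} $B\subseteq V$ and a \emph{price}, which is a power of two not smaller than $w(B)$. Every vertex $v$ has a \emph{basic item}, with bundle $\{v\}$ and price $w(v)$ rounded up to a power of two. Every other item is the \emph{sum} of one or more earlier items. Its bundle is the union of their bundles, and its price is their total price rounded up to a power of two. The total price of a set $Y$ of items is denoted by $\pi(Y)$.

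Sums will be nested to constant depth, and every item will be a summand of $\Oh(1)$ items. Hence all prices are $n^{\Oh(1)}$, and they take $\Oh(\log n)$ distinct values. We store prices explicitly. Bundles are represented only by pointers between sums and their summands.

A relation $R$ of a view is \emph{priced} if its tuples carry pairwise distinct items. A change of the item or of its price is reported as a removal and an addition of the tuple. For a set $Y$ of items, the \emph{priced atom} $R^Y(\bar t)$ says that $R(\bar t)$ holds and the item of this tuple belongs to $Y$. A formula is \emph{positive} if priced atoms occur in it only positively, and \emph{plain} if they do not occur. For $X\subseteq V$, let $Y_X$ be the set of all items whose bundles are contained in $X$.

\begin{definition}\label{def:approx}
Let $\phi(\bar x;Y)$ and $\psi(\bar x;Y)$ be positive formulas. We say that $\psi$ \emph{approximates} $\phi$ if there is a constant $c$ such that the following hold at all times.
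\begin{description}
\item[Soundness.] For every $X\subseteq V$ and every $\bar a$, the formula $\psi(\bar a;Y_X)$ implies $\phi(\bar a;Y_X)$.
\item[Completeness.] For every set $Y$ of items there is a set $Y'$ with $\pi(Y')\le c\,\pi(Y)$ such that, for all $\bar a$, the formula $\phi(\bar a;Y)$ implies $\psi(\bar a;Y')$.
\end{description}
\end{definition}

This relation is transitive, and it is preserved when terms are substituted for free variables. Moreover, replacing a positively occurring subformula by its approximation yields an approximation of the whole formula. Soundness is immediate, and for completeness we take $Y\cup Y'$. Here it matters that $Y'$ does not depend on $\bar a$.

\begin{theorem}\label{thm:qe}
Every positive formula over a view is approximated by a quantifier-free positive formula over an extension of this view. If the former is plain, then so is the latter, and the two are equivalent.
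\end{theorem}

\subsection{Patterns}

A \emph{pattern} $P$ consists of \emph{free} variables $\bar x$, \emph{quantified} variables, and a finite list of \emph{tables}. A table is a relation of the view, priced or not, whose columns are named by distinct variables. Its tuples are called \emph{rows}, and no row repeats a vertex. Every variable occurs in some table. Some quantified variables may be declared \emph{private}. A private variable must occur in exactly one table, and every vertex must occur $\Oh(1)$ times in its column.

An \emph{embedding} of $P$ is an injective map from the variables to $V$ whose restriction to the columns of each table is a row. Its \emph{items} are the items of these rows in the priced tables, and its \emph{cost} is the sum of their prices. Let $\Emb(P,\bar a)$ be the set of embeddings that map $\bar x$ to $\bar a$. A pattern defines two positive formulas:
\begin{align*}
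P^\exists(\bar a;Y)&:\quad\text{some embedding in $\Emb(P,\bar a)$ has all its items in $Y$;}\\
P^\forall(\bar a;Y)&:\quad\text{every embedding in $\Emb(P,\bar a)$ has an item in $Y$.}
\end{align*}

\begin{lemma}\label{lem:normal}
Let $\chi(\bar x,\bar y;Y)$ be positive and quantifier-free. Over an extension of the view, $\exists\bar y\,\chi$ is equivalent to a disjunction of formulas $\epsilon\wedge P^\exists$, and $\forall\bar y\,\chi$ is equivalent to a conjunction of formulas $\epsilon\to P^\forall$. Here each $\epsilon$ is a conjunction of equalities between variables of $\bar x$, and each $P$ is a pattern with free variables among $\bar x$.
\end{lemma}
\begin{proof}
Add the functions of Lemma~\ref{lem:toolkit}(a). For a $k$-ary relation $R$ of the original view and a sequence $J=(j_1,\ldots,j_k)\in\{0,\ldots,\Delta\}^k$ containing $0$, add the unary relation
\[R_J=\{v : R(f_{j_1}(v),\ldots,f_{j_k}(v))\}\]
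and its complement. The membership of $v$ changes only when a value $f_j(v)$ or a tuple containing $v$ changes, so these relations are maintained efficiently. Since every clique has a source,
\[R(t_1,\ldots,t_k)\iff\bigvee_{i}\ \bigvee_{J:\,j_i=0}\Big(R_J(t_i)\wedge\bigwedge_{\ell}f_{j_\ell}(t_i)=t_\ell\Big).\]
Apply this equivalence to the negated atoms of $\chi$. Then $\chi$ becomes a disjunction of conjunctions of unnegated atoms, equalities and inequalities.

In each conjunction, introduce a quantified variable for every subterm that is not a variable, and define it by an atom using the graph of the function or the constant. Distinguish cases according to which variables are equal, and drop the inconsistent cases. In each case identify the equal variables, keeping a free representative when there is one. Every atom now gives a table: its rows are the injective assignments that satisfy it, and for a priced atom they inherit the items of the corresponding tuples. Add the unary table $V$ for every variable, and declare no variable private. This proves the existential case.

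For the universal case, apply the same steps to $\exists\bar y\,\neg\chi$. A literal $\neg R^Y(\bar t)$ says that either $\neg R(\bar t)$ holds, or $R(\bar t)$ holds and its item is outside $Y$. So $\neg\chi$ is a positive formula about the complement of $Y$, and $P^\exists$ evaluated on this complement is the negation of $P^\forall$ evaluated on $Y$.
\end{proof}

The \emph{key} of a row is its restriction to the non-private variables; it may be empty. A pattern is \emph{thin} if every table has $\Oh(1)$ rows with any given key.

\begin{lemma}\label{lem:thin}
Let $P$ be a pattern and $\mathsf Q\in\{\exists,\forall\}$. Over an extension of the view there is a thin pattern $P'$, obtained by discarding rows and replacing items, such that $(P')^{\mathsf Q}$ approximates $P^{\mathsf Q}$. If $\mathsf Q=\exists$, then no item is replaced, and every nonempty set $\Emb(P,\bar a)$ has a cheapest member that lies in $\Emb(P',\bar a)$.
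\end{lemma}
\begin{proof}
We treat the tables one at a time. Fix a table $T$. Given an embedding, we may try to exchange its row in $T$ for another row with the same key. This affects only private variables of $T$, so the rows in the other tables stay the same. The exchange fails only if a new private value is already used by another variable. By the definition of private variables, there is a constant $b$ such that
\begin{equation}\label{eq:exchange}
\text{for every embedding, the exchange fails for at most $b$ rows.}
\end{equation}
Call a key \emph{long} if it has more than $b+1$ rows. For every long key we keep $b+1$ rows and discard the others. The other keys are not modified. By \eqref{eq:exchange}, a discarded row of an embedding can always be exchanged for a kept row. If $T$ is not priced, we keep arbitrary rows, and neither formula nor the minimum cost changes. So assume that $T$ is priced.

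\medskip\noindent\emph{The existential case.}
We keep the cheapest rows. Soundness is clear, and the claim about costs follows by an exchange. For completeness, obtain $Y'$ from $Y$ as follows: whenever $Y$ contains the item of a discarded row, add the items of all kept rows with the same key. Then $\pi(Y')\le(b+2)\pi(Y)$. An embedding with all items in $Y$ either survives, or an exchange turns it into a surviving embedding with all items in $Y'$.

\medskip\noindent\emph{The universal case.}
We keep the most expensive rows. Every kept row with a long key receives a new item: the sum of its old item and the items of all discarded rows with this key.

For soundness, suppose that an old embedding has no item in $Y_X$. If its row in $T$ is discarded, exchange it for a kept row. In both cases, the bundle now carried by the row in $T$ contains the original bundle, so it is not contained in $X$. We have found a new embedding with no item in $Y_X$.

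For completeness, fix $Y$. Call a long key \emph{full} if at most $b$ of its rows have their old items outside $Y$. Obtain $Y'$ from $Y$ by adding the new items of those kept rows whose key is full and whose old item is in $Y$.

To bound the price, consider a full key, and let $p$ be the total price of its old items that belong to $Y$. At least one of the $b+1$ kept rows has its old item in $Y$, so every discarded row has price at most $p$. Hence the discarded rows have total price at most $p+bp$. Each of the at most $b+1$ items added for this key therefore has price at most $2(b+2)p$. Summing over the keys gives $\pi(Y')=\Oh(\pi(Y))$.

Now assume that every old embedding extending $\bar a$ has an item in $Y$, and consider a new embedding extending $\bar a$. If it has an item of $Y$ in a table other than $T$, we are done. Otherwise, $Y$ contains the old item of its row in $T$, and also that of every row for which the exchange succeeds. If the key is not long, this old item is still in place. If the key is long, then it is full by \eqref{eq:exchange}, so the new item is in $Y'$.

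\medskip\noindent\emph{Maintenance.}
Use Lemma~\ref{lem:toolkit}(b) to store a record for every key. It holds the kept rows, the list of discarded rows, and their total price. The discarded rows are also grouped by price in a balanced search tree. This tree has $\Oh(\log n)$ nodes, so an operation on it takes time $\Oh(\log\log n)$. Adding or removing a row changes $\Oh(1)$ kept rows and prices. The new items reach their discarded summands through the common record of the key, and each discarded item is a summand of $b+1$ new items.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let $P$ be a pattern and $\mathsf Q\in\{\exists,\forall\}$. Over an extension of the view, $P^{\mathsf Q}$ is approximated by a quantifier-free positive formula. If $\mathsf Q=\exists$, we also obtain a finite set of tuples of terms in $\bar x$ with the following property. Whenever $\Emb(P,\bar a)\ne\emptyset$, one of these tuples evaluates on $\bar a$ to a member of $\Emb(P,\bar a)$ whose cost is at most a constant times the minimum.
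\end{lemma}
\begin{proof}
Call a variable \emph{open} if it is quantified and not private. We proceed by induction on the number of open variables. By Lemma~\ref{lem:thin} we may assume that $P$ is thin. Apply Lemma~\ref{lem:toolkit}(a) to the current view.

Suppose first that no variable is open, so that keys involve only free variables. For a vertex $v$, consider the rows whose key is nonempty and has source $v$. There are $\Oh(1)$ such keys, and hence $\Oh(1)$ such rows. Store their entries as the values at $v$ of constantly many new functions, with $v$ as the default value. These entries share a row with $v$, so the Gaifman graph does not change. Store the entries of the $\Oh(1)$ rows with empty keys as constants. All this is maintained along with the records of the keys. Now every embedding in $\Emb(P,\bar a)$ maps each quantified variable to a new constant or to the value of a new function at some $a_i$. Thus all embeddings are values of finitely many tuples of terms, and we replace the quantifiers by a disjunction or a conjunction over these tuples.

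Suppose now that there is an open variable. For every open variable $y$ we define two patterns with fewer open variables. The pattern $P_y$ is $P$ with $y$ made free. The pattern $P_y^*$ is obtained by replacing all tables that contain $y$ with one table $T_y$, whose columns are all the variables of these tables. A row of $T_y$ is an injective assignment such that
\begin{itemize}
\item its restriction to each replaced table is a row, called its \emph{constituent}; and
\item every non-private variable other than $y$ is mapped to an out-neighbor of the value of $y$.
\end{itemize}
The table $T_y$ is priced if at least one replaced table is priced. In that case each row receives a fresh item. For $\mathsf Q=\exists$ it is the sum of the items of the constituents. For $\mathsf Q=\forall$ it is a copy of the cheapest of them, that is, a sum with one summand.

Fix a value $v$ of $y$. There are $\Oh(1)$ choices for the other non-private variables of $T_y$, and each choice fixes the keys of all constituents. As $P$ is thin, $T_y$ has $\Oh(1)$ rows with $y=v$, and they can be computed in constant time. They change only when the out-neighborhood of $v$ changes or a row of a replaced table with $y=v$ changes. All their entries are equal or adjacent to $v$, so Lemma~\ref{lem:toolkit}(c) lets us add $T_y$ to the view. It also follows that every old row is a constituent of $\Oh(1)$ rows of $T_y$. Hence the old private variables may remain private, and we may declare $y$ private in $P_y^*$.

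We claim that
\begin{equation}\label{eq:split}
\Emb(P,\bar a)=\bigcup_{y\text{ open}}\Big(\Emb(P_y^*,\bar a)\ \cup\ \bigcup_{i,j}\Emb\big(P_y,(\bar a,f_j(a_i))\big)\Big).
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, take $e\in\Emb(P,\bar a)$, and let $y$ be the open variable whose value comes first in a topological order of the orientation. If $e(y)$ is an out-neighbor of some $a_i$, then $e$ belongs to the inner union. Otherwise, consider a non-private variable $z\ne y$ that shares a table with $y$. The vertices $e(y)$ and $e(z)$ are adjacent. Whether $z$ is free or open, the edge is not directed towards $e(y)$. Hence $e\in\Emb(P_y^*,\bar a)$.

Consider the formulas $(P_y^*)^{\mathsf Q}(\bar x)$ and $P_y^{\mathsf Q}(\bar x,f_j(x_i))$. Take their disjunction if $\mathsf Q=\exists$, and their conjunction if $\mathsf Q=\forall$. We check that the result approximates $P^{\mathsf Q}$. Soundness follows from \eqref{eq:split}, because a sum belongs to $Y_X$ only if all its summands do. For completeness, add to $Y$ the item of every row of every $T_y$ such that all (for $\exists$) or at least one (for $\forall$) of the items of its constituents are in $Y$. The price of an added item is at most twice the total price of those constituent items that are in $Y$. Each item of $Y$ is charged $\Oh(1)$ times, so the total price grows by a constant factor.

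We finish by applying the induction hypothesis to the patterns $P_y$ and $P_y^*$, one after another. For $\mathsf Q=\exists$, the cost of an embedding of $P_y^*$ is between its cost in $P$ and twice that cost. So by \eqref{eq:split}, the required tuples of terms are those obtained for the patterns $P_y^*$, together with those obtained for the patterns $P_y$ after substituting $f_j(x_i)$ for $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Push the negations to the atoms, and remove the quantifiers from the inside out using Lemmas~\ref{lem:normal} and~\ref{lem:pattern}. Priced tables arise only from priced atoms, so a plain formula stays plain. For plain formulas, Definition~\ref{def:approx} is equivalence.
\end{proof}

We also record the second conclusion of Lemma~\ref{lem:pattern} in terms of formulas.

\begin{corollary}\label{cor:select}
Let $\gamma(\bar x,\bar y)$ be a plain formula that implies $R_1(\bar t_1)\wedge\ldots\wedge R_k(\bar t_k)$, where $k\ge0$, the relations $R_i$ are priced, and the $\bar t_i$ are tuples of terms in $\bar x,\bar y$. Over an extension of the view there is a finite set of tuples of terms in $\bar x$ with the following property. Whenever $\gamma(\bar a,\bar y)$ is satisfiable, one of them gives a satisfying $\bar y$ that minimizes the total price of the $k$ tuples up to a constant factor.
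\end{corollary}
\begin{proof}
Make $\gamma$ quantifier-free, and apply Lemmas~\ref{lem:normal} and~\ref{lem:pattern} to $\exists\bar y\,(\gamma\wedge\bigwedge_iR_i^Y(\bar t_i))$. The embeddings of the resulting patterns describe exactly the satisfying tuples, and the cost of an embedding is the total price in question.
\end{proof}

Bundles play no role in this corollary. It holds for any efficiently maintained prices that are powers of two between $1$ and $n^{\Oh(1)}$. For $k=0$ it simply provides witnesses for an arbitrary formula.

\subsection{Dynamic minimization}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Price the unary relation $V$ with the basic items, and replace every atom $X(z)$ of $\phi$ by $V^Y(z)$. Then $X$ is a solution if and only if $\phi(Y_X)$ holds. Let $\psi(Y)$ be the quantifier-free sentence given by Theorem~\ref{thm:qe}. At any time, its priced atoms refer to $\Oh(1)$ items. After every update we find, by trying all subsets of these items, a cheapest $Y$ that satisfies $\psi$. Let $X$ be the union of the bundles of $Y$.

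Since $Y\subseteq Y_X$, positivity and soundness show that $X$ is a solution. Conversely, the basic items of an optimal solution $X^*$ satisfy $\phi$ and have total price at most $2w(X^*)$. By completeness, $Y$ exists whenever $X^*$ does, and
\[w(X^*)\le w(X)\le\pi(Y)\le\Oh(1)\cdot w(X^*).\]
We report $\pi(Y)$ as the estimate.

By construction, sums are nested to constant depth and every item is a summand of $\Oh(1)$ items. So only $\Oh(1)$ chains of pointers lead from a basic item up to sums containing it. To test whether $v\in X$, follow these chains from the basic item of $v$ and check whether one reaches $Y$. To list $X$, follow all pointers down from $Y$. Every chain ends in a vertex of $X$, and every vertex is reached $\Oh(1)$ times, so this takes time $\Oh(1+|X|)$. Repetitions are removed by temporary marks.

For a static input, each of the constantly many layers is built in linear time. Orientations come from degeneracy orderings, and the $b+1$ cheapest or most expensive rows with a given key are found by a scan.
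\end{proof}

The proof applies equally to a positive sentence over any view. We will use this in Section~\ref{sec:max}. The next corollary uses periodic rebuilding, as in~\cite{GP}.

\begin{corollary}\label{cor:dom}
For every class of bounded expansion and every $r$, a distance-$r$ dominating set of size at most a constant times the minimum can be stored explicitly and maintained deterministically with amortized update time $\lambda^{\Oh(1)}$.
\end{corollary}
\begin{proof}
Run the data structure of Theorem~\ref{thm:min}, with ratio $c\ge1$, and list its solution $D$. During the next $\lfloor|D|/4c\rfloor$ updates, add the endpoints of every deleted edge to the stored set. This keeps it dominating. At the following update, list a new solution and repeat. An update changes the optimum by at most $2$, so within a phase the optimum stays at least $|D|/2c$, while the stored set has size at most $2|D|$. Listing takes amortized constant time.
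\end{proof}

\section{Maintaining weak coloring orders}\label{sec:order}

We first maintain shortcuts of paths in fraternal augmentations, as in~\cite{KK,DT,BNPZ}.

\begin{lemma}\label{lem:shortcut}
For every $r\ge1$ there is a view containing a directed graph $D$ of bounded outdegree with the following property. Every $u$-$v$ path $P$ in $G$ of length at most $r$ has a vertex $z$ that is reachable both from $u$ and from $v$ by directed paths in $D[V(P)]$.
\end{lemma}
\begin{proof}
Let $G_1=G$. Given the current Gaifman graph $G_i$, let $D_i$ be its orientation from Lemma~\ref{lem:toolkit}(a). By Lemma~\ref{lem:toolkit}(c), we may add the relation consisting of the triples $(x,y,y')$ such that $y$ and $y'$ are out-neighbors of $x$ in $D_i$. Let $G_{i+1}$ be the new Gaifman graph. Put $D=D_1\cup\ldots\cup D_r$.

Consider a path in $G_i$. If $D_i$ directs both edges at some inner vertex away from it, then skipping this vertex gives a shorter path in $G_{i+1}$. Otherwise all edges of the path are directed towards one of its vertices. Starting from $P$ in $G_1$, the second case occurs for some $i\le r$.
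\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We keep the vertices in a list, with the smallest vertex at the front, and compare them using time stamps as in Lemma~\ref{lem:orient}. Some arcs of $D$ are \emph{marked}. A vertex $x$ \emph{announces} itself by marking all arcs that lie on directed walks of length at most $r$ starting at $x$. Let $c\ge1$ be a constant bounding the number of these arcs. Once $D$ has been updated, we perform two steps.
\begin{enumerate}
\item For every arc that was added to $D$, its tail announces itself.
\item While some vertex $z$ has more than $2c$ marked incoming arcs, we unmark these arcs, move $z$ to the front, and let $z$ announce itself.
\end{enumerate}
An added arc raises the number of marked arcs by at most $c$. A move that unmarks $k>2c$ arcs takes time $\Oh(k)$ and lowers this number by more than $k/2$. So the loop terminates, and the total time is linear in the number of changes to $D$.

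\begin{claim}\label{cl:marked}
After every update the following holds. If $x_0\to\ldots\to x_s$ is a directed path in $D$ with $s\le r$, and $x_0$ is its smallest vertex, then all its arcs are marked.
\end{claim}
\begin{proof}
Fix an arc $(x_{j-1},x_j)$. Consider the most recent announcement by any of $x_0,\ldots,x_{j-1}$, say by $x_i$. It exists, because the tail of every arc announced itself when the arc was added. For the same reason, all arcs of $x_i\to\ldots\to x_j$ have been present ever since this announcement. Hence it marked $(x_{j-1},x_j)$.

If the mark was removed later, then $x_j$ was moved to the front at that moment. Since $x_0$ is now smaller than $x_j$, the vertex $x_0$ was moved later still, and it announced itself. This contradicts the choice of the announcement.
\end{proof}

Let $U(v)$ be the set of vertices reachable from $v$ by following at most $r$ arcs forwards and then at most $r$ marked arcs backwards. Every vertex has $\Oh(1)$ outgoing arcs and at most $2c$ marked incoming arcs. So $U(v)$ has bounded size and can be computed in constant time.

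Let $u\in\WReach_r[v]$, and apply Lemma~\ref{lem:shortcut} to a path witnessing this. We obtain directed paths of length at most $r$ from $v$ to $z$ and from $u$ to $z$. By Claim~\ref{cl:marked}, all arcs of the second path are marked. Hence $u\in U(v)$.
\end{proof}

The marked arcs form a subrelation of $D$. Therefore they can be added to the view, and then the relation $u\in U(v)$ is defined by a plain formula.

\begin{corollary}\label{cor:ltd}
Fix $p$ and a class of bounded expansion. With amortized update time $\lambda^{\Oh(1)}$, one can maintain a coloring with $\Oh(1)$ colors in which any $p$ color classes induce a graph of treedepth at most $p$. The color of a given vertex is computed on request in time $\Oh((\log^*n)^2)$.
\end{corollary}
\begin{proof}
By a theorem of Zhu~\cite{Zhu}, a coloring has this property if every $v$ is colored differently from all other vertices of $\WReach_{2^p}[v]$. Apply Theorem~\ref{thm:order} with $r=2^p$, and write $U(v)=\{u_1(v),\ldots,u_b(v)\}$. For each function $u_i$, the algorithm of Cole and Vishkin~\cite{CV} defines a $6$-coloring that distinguishes $v$ from $u_i(v)$ whenever $u_i(v)\ne v$. The color of $v$ is computed in $\Oh(\log^*n)$ rounds from the first $\Oh(\log^*n)$ iterates of $u_i$ on $v$. Take the product of these $b$ colorings.
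\end{proof}

\section{Dynamic maximization}\label{sec:max}

Throughout this section, $q\ge1$ bounds the quantifier rank of $\phi$, and $r=2^{q+1}$. We may assume that the edge relation of $G$ is one of the relations of $\Af$, as it is easily maintained. For a tuple $\bar p$ and a set $Z\subseteq V$, the \emph{type of $Z$ over $\bar p$} is the set of sentences of quantifier rank at most $q$ that hold in $(\Af,\bar p,Z)$. For a fixed length of $\bar p$ there are finitely many types, and each is defined by one sentence.

\subsection{Exchanging far-apart sets}

The next lemma is a locality argument of a familiar kind; compare~\cite{Schwentick}. We need that its assumption and its conclusion concern the same rank $q$. This allows us to iterate it without increasing $r$.

\begin{lemma}\label{lem:swap}
Let $J$ and $J'$ be disjoint index sets, each of size at least $q$. Suppose that the sets $Z_i$, for $i\in J\cup J'$, avoid $\bar p$, are pairwise at distance more than $r$ in $G-\bar p$, and all have the same type over $\bar p$. Then $\bigcup_{i\in J}Z_i$ and $\bigcup_{i\in J'}Z_i$ have the same type over $\bar p$.
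\end{lemma}
\begin{proof}
We give a strategy for Duplicator in the $q$-round Ehrenfeucht--Fra\"iss\'e game. Distances are measured in $G-\bar p$. Duplicator gradually pairs indices of $J$ with indices of $J'$, and attaches to every index $i$ a tuple $\bar a_i$, initially empty. When $j$ rounds remain, she ensures that for paired $i,i'$, the structures $(\Af,\bar p,Z_i,\bar a_i)$ and $(\Af,\bar p,Z_{i'},\bar a_{i'})$ agree on all sentences of rank at most $j$.

Let $N_i(j)$ be the set of vertices outside $\bar p$ that are at distance less than $2^j$ from $Z_i$ or at distance at most $2^j$ from an entry of $\bar a_i$. Both conditions are expressible with quantifier rank $j$, by induction on $j$, quantifying a middle vertex of the path. The initial sets $N_i(q)$ are pairwise disjoint and non-adjacent.

Suppose that Spoiler picks $x$, in either structure, and that $j$ rounds remain afterwards. If $x$ is in no $N_i(j)$, Duplicator answers with $x$ itself, and we call $x$ \emph{neutral}. Otherwise let $x\in N_i(j)$. If $i$ is unpaired, she pairs it with an unpaired index from the other index set; one exists because both sets have size at least $q$. Let $i'$ be the partner of $i$. She chooses $x'$ such that appending $x$ to $\bar a_i$ and $x'$ to $\bar a_{i'}$ restores the invariant, and answers with $x'$. By the definability noted above, $x'$ belonged to $N_{i'}(j)$ before it was appended.

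By the triangle inequality, each set $N_i(j)$ after this round is contained in the set $N_i(j+1)$ before it. So these sets only shrink during the game. At the end, the sets $N_i(0)$ are pairwise disjoint and non-adjacent, and contain no neutral vertex. Each $N_i(0)$ contains $Z_i$, the entries of $\bar a_i$, and their neighbors outside $\bar p$.

Consider the map that fixes $\bar p$ and the neutral vertices, and exchanges $\bar a_i$ with $\bar a_{i'}$ for all paired $i,i'$. If a tuple of a relation of $\Af$ lies in its domain, then its entries outside $\bar p$ are all neutral or all belong to one $\bar a_i$. By the invariant, the map is therefore a partial automorphism of $\Af$. It sends a vertex into $\bigcup_{i\in J'}Z_i$ exactly when this vertex is in $\bigcup_{i\in J}Z_i$. It also extends the played position, so Duplicator wins.
\end{proof}

\subsection{Selecting a heavy set}

\begin{lemma}\label{lem:heavy}
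Let $\iota(\bar x,y)$ and $\eta(\bar x,y,z)$ be plain formulas over a view, and let $W(\bar a,u)$ be the weight of $\{z:\eta(\bar a,u,z)\}$. Over an extension of the view there is a finite set of terms in $\bar x$ with the following property. Whenever $\iota(\bar a,y)$ is satisfiable, one of them gives a satisfying vertex $u$ that maximizes $W(\bar a,u)$ up to a constant factor.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:qe} to $\forall z\,(\eta\to V^Y(z))$, obtaining $\psi(\bar x,y;Y)$. By soundness and completeness, some $Y$ satisfies $\psi(\bar a,u;Y)$, and the least price of such a set is within a constant factor of $W(\bar a,u)$.

Write $\psi$ as a conjunction of clauses $\gamma\to\bigvee_iR_i^Y(\bar t_i)$, where $\gamma$ is plain and implies all $R_i(\bar t_i)$. Call a clause \emph{active} at $(\bar a,u)$ if $\gamma(\bar a,u)$ holds. An active clause has at least one item, and we define its \emph{value} as the least price of its items. There are $\Oh(1)$ clauses. Hence $W(\bar a,u)$ is within a constant factor of the largest value of an active clause, and it is $0$ if no clause is active.

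It now suffices to maximize the value of each clause separately. Let $M=n^{\Oh(1)}$ be a power of two bounding all prices. Take copies of the relations $R_i$ in which every price $p$ is replaced by $M/p$. For an active clause, the total of the new prices is within a constant factor of $M$ divided by its value. So we apply Corollary~\ref{cor:select} to $\iota\wedge\gamma$ with the new prices, for every clause. We also apply it to $\iota$ with $k=0$, which covers the case where the maximum is $0$.
\end{proof}

\subsection{Tree-like sets}

Apply Theorem~\ref{thm:order} with radius $2r$. We obtain a view that defines sets $U(v)\supseteq\WReach_{2r}[v]$ of size at most $b$. Fix a coloring $h$ of $V$ with $C=3b^2$ colors, which does not change over time, and add its color classes to the view.

For a nonempty sequence $\bar c=(c_1,\ldots,c_k)$ of distinct colors, let $S_{\bar c}$ be the set of vertices $v$ satisfying the following conditions.
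\begin{enumerate}
\item[(T1)] For every $i$, the set $U(v)$ contains exactly one vertex $s_i(v)$ of color $c_i$, and $s_k(v)=v$.
\item[(T2)] For every $i$ and every $x$ at distance at most $r$ from $v$ in $G-\{s_1(v),\ldots,s_{i-1}(v)\}$, we have $s_i(v)\in U(x)$.
\end{enumerate}
A \emph{node of depth $i$}, where $0\le i\le k$, is a tuple $\bar p=(s_1(v),\ldots,s_i(v))$ with $v\in S_{\bar c}$. Let $S_{\bar c}(\bar p)$ be the set of all $v\in S_{\bar c}$ that give this tuple. If $\bar pu$ is a node, we call $u$ a \emph{child} of $\bar p$. All these notions are defined by plain formulas.

\begin{lemma}\label{lem:tree}
If $h$ is injective on $U(v)$, then $v\in S_{\bar c}$ for some $\bar c$. Moreover, for every $\bar c$ and every node $\bar p$, the sets $S_{\bar c}(\bar pu)$, where $u$ ranges over the children of $\bar p$, avoid $\bar p$ and are pairwise at distance more than $r$ in $G-\bar p$.
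\end{lemma}
\begin{proof}
For $i=1,2,\ldots$, let $s_i$ be the smallest vertex in the ball of radius $r$ around $v$ in $G-\{s_1,\ldots,s_{i-1}\}$, and stop when $s_i=v$. Every $x$ in this ball is joined to $s_i$ by a path of length at most $2r$ inside the ball, so $s_i\in\WReach_{2r}[x]\subseteq U(x)$. In particular, the $s_i$ are distinct members of $U(v)$, so the process stops. Their colors form the required sequence $\bar c$.

For the second statement, let $\bar p$ have depth $i<k$. The vertices of $S_{\bar c}$ have color $c_k$, so they do not occur in $\bar p$. Suppose that $v,v'\in S_{\bar c}(\bar p)$ are at distance at most $r$ in $G-\bar p$. By (T2) we have $s_{i+1}(v')\in U(v)$, and then (T1) gives $s_{i+1}(v')=s_{i+1}(v)$.
\end{proof}

\begin{lemma}\label{lem:candidates}
Fix $\bar c$ and $i\in\{0,\ldots,k\}$. Over an extension of the view there are finitely many plain formulas $\eta_j(x_1,\ldots,x_i,z)$ such that for every node $\bar p$ of depth $i$, the \emph{candidates} $Z_j(\bar p)=\{z:\eta_j(\bar p,z)\}$ are subsets of $S_{\bar c}(\bar p)$ with the following property. For every $Z\subseteq S_{\bar c}(\bar p)$, some candidate has weight $\Omega(w(Z))$ and has the same type over $\bar p$ as some subset of $Z$.
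\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=k$ we have $S_{\bar c}(\bar p)=\{p_k\}$, and the candidates are $\emptyset$ and $\{p_k\}$.

Let $i<k$. For an index $j$ of a candidate at depth $i+1$ and a type $\theta$, let $I_{j,\theta}(\bar p)$ be the set of children $u$ of $\bar p$ such that $Z_j(\bar pu)$ has type $\theta$ over $\bar p$. It is defined by a plain formula, obtained by substituting $\eta_j$ into the sentence defining $\theta$. For every pair $(j,\theta)$, writing $I=I_{j,\theta}(\bar p)$, we create candidates of two kinds.
\begin{enumerate}
\item Lemma~\ref{lem:heavy} gives terms for selecting $u\in I$ that approximately maximizes $w(Z_j(\bar pu))$. For each of these terms, with value $u$, we create the candidate $Z_j(\bar pu)$.
\item Corollary~\ref{cor:select} gives tuples of terms for selecting $4q$ distinct elements of $I$. For each of these tuples, we create two candidates $\bigcup_{u\in I\setminus L}Z_j(\bar pu)$, where $L$ consists of the first $2q$ or of the last $2q$ selected elements.
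\end{enumerate}
If the terms do not select what they should, the candidate is empty. All candidates are defined by plain formulas.

Let $Z\subseteq S_{\bar c}(\bar p)$. For every child $u$, apply the induction hypothesis to $Z\cap S_{\bar c}(\bar pu)$. We get a subset $Z'_u$ of this set and an index $j_u$ such that $Z'_u$ and $Z_{j_u}(\bar pu)$ have the same type over $\bar pu$. They then have the same type $\theta_u$ over $\bar p$. There are $\Oh(1)$ possible pairs $(j_u,\theta_u)$. So for one pair $(j,\theta)$, the set $J$ of children with this pair is nonempty and satisfies
\[\sum_{u\in J}w(Z_j(\bar pu))=\Omega(w(Z)).\]
Note that $J\subseteq I=I_{j,\theta}(\bar p)$.

If $|J|<4q$, then a candidate of the first kind has weight $\Omega(w(Z))$ and type $\theta$. This is also the type of $Z'_u\subseteq Z$ for any $u\in J$.

If $|J|\ge4q$, then some tuple of terms selects $4q$ distinct elements of $I$. Its two sets $L$ are disjoint, so for one of them the candidate retains at least half of $\sum_{u\in I}w(Z_j(\bar pu))$. Choose $J_0\subseteq J$ and $L_0\subseteq L\setminus J_0$, both of size $q$. By Lemma~\ref{lem:tree} and two applications of Lemma~\ref{lem:swap}, the sets
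\[\bigcup_{u\in J_0}Z'_u,\qquad\bigcup_{u\in L_0}Z_j(\bar pu),\qquad\bigcup_{u\in I\setminus L}Z_j(\bar pu)\]
have the same type over $\bar p$. The first is a subset of $Z$, and the last is our candidate.
\end{proof}

\subsection{The data structure}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We use the hash functions of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}:
\[h_{p,a}(v)=(av\bmod p)\bmod C,\]
where $p$ is one of the first $C\lceil\log_2n\rceil$ primes and $1\le a<p$. There are $\Oh(\log^2n\log\log n)$ of them.

For the analysis, choose $p$ and then $a$ uniformly at random, and let $u\ne v$. The prime $p$ divides $u-v$ with probability at most $1/C$. If it does not, then $a(u-v)$ is a uniformly random nonzero residue modulo $p$, and at most $2(p-1)/C$ of these residues allow a collision. So $u$ and $v$ collide with probability at most $3/C=1/b^2$. Thus $h_{p,a}$ is injective on any fixed set of at most $b$ vertices with probability at least $1/2$.

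For every hash function and every sequence $\bar c$, we maintain a separate view with the candidates of Lemma~\ref{lem:candidates} for depth $0$. We also include the empty set as a candidate. For a candidate defined by $\eta(z)$, Theorem~\ref{thm:qe} lets us maintain whether it satisfies $\phi$, and test membership in it in constant time. Theorem~\ref{thm:min}, applied over the view to $\forall z\,(\eta(z)\to X(z))$, estimates its weight within a constant factor. A second instance, with unit weights, lists a superset of proportional size, from which we list the candidate by membership tests. After every update, we choose among the candidates satisfying $\phi$ one with the largest estimate.

If no candidate satisfies $\phi$, then the empty set is not a solution, so there are no solutions. Otherwise let $X^*$ be an optimal solution, which we may assume to be nonempty. By averaging, some hash function is injective on $U(v)$ for vertices $v\in X^*$ of total weight at least $w(X^*)/2$. There are $\Oh(1)$ sequences $\bar c$, so by Lemma~\ref{lem:tree} one of them satisfies $w(X^*\cap S_{\bar c})=\Omega(w(X^*))$. Lemma~\ref{lem:candidates} now gives a candidate of weight $\Omega(w(X^*))$ that has the same type as a subset of $X^*$. This subset is a solution, and hence so is the candidate. The chosen solution is therefore within a constant factor of the optimum.

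Each view is maintained efficiently. Multiplying by the number of hash functions gives the stated time and space bounds.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Our results leave several questions open.
\begin{itemize}
\item Theorem~\ref{thm:max} needs only a semantic assumption, while Theorem~\ref{thm:min} needs a syntactically positive sentence. Does the latter hold whenever the solutions are closed under taking supersets? We do not know this even for static graphs.
\item Can the constant factors be improved to $1+\varepsilon$ on classes of polynomial expansion? Our elimination procedure loses a constant factor whenever it copies an item.
\item Can the update times be made worst-case? Amortization enters in two places: Lemma~\ref{lem:orient} and the move-to-front loop of Section~\ref{sec:order}.
\item The factor $\log^2n$ in Theorem~\ref{thm:max} comes only from trying all hash functions. Can it be avoided deterministically?
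\end{itemize}

\end{document}
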